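\documentclass[12pt]{amsart}

\usepackage{amssymb}

\makeatletter
\@addtoreset{equation}{section}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fN}{\mathcal{N}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fU}{\mathcal{U}}
\newcommand{\fY}{\mathcal{Y}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\am}{\mathrm{AM}_{op}}
\newcommand{\fal}{\mathrm{A}}
\newcommand{\fsal}{\mathrm{B}}
\newcommand{\bl}{\mathrm{L}}
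\newcommand{\meas}{\mathrm{M}}
\newcommand{\cz}{\mathrm{C}_0}
\newcommand{\vn}{\mathrm{VN}}
\newcommand{\wstar}{\mathrm{W}^*}

\begin{document}

\title[Operator amenability of $\meas(\QG)$]{On operator amenability of quantum measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\QG$ be a locally compact quantum group. We prove that if its measure algebra is operator amenable, then $\bl^\infty(\QH)$ is atomic for every closed quantum subgroup $\QH$ of $\QG$. This contains the theorem of Dales, Ghahramani and Helemski\u{\i} on amenability of $\meas(G)$, and Spronk's theorem on Fourier-Stieltjes algebras of connected groups. It also shows that the measure algebra of an infinite compact quantum group is never operator amenable. In addition, we prove that $\fsal(G)$ is not operator weakly amenable if $G$ is a discrete group with abelian subgroups of unbounded order.
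\end{abstract}

\subjclass{Primary 46L67; Secondary 43A30, 43A10, 46H25, 46L07}

\maketitle

\subsection{History and context}
A locally compact group $G$ has a measure algebra $\meas(G)$ and a Fourier-Stieltjes algebra $\fsal(G)$. Their distinguished ideals, $\bl^1(G)$ and $\fal(G)$, are operator amenable precisely when $G$ is amenable, by the theorems of Johnson~\cite{johnson} and Ruan~\cite{ruan}. The larger algebras are much more rarely so. For $\meas(G)$, where amenability and operator amenability agree, the answer is well known.

\begin{theorem}\label{theo:dgh}
{\rm (Dales, Ghahramani and Helemski\u{\i}~\cite{dgh})}
The algebra $\meas(G)$ is amenable if and only if $G$ is discrete and amenable. If $G$ is not discrete, then $\meas(G)$ has a non-zero bounded point derivation.
\end{theorem}

For abelian groups the second assertion is due to Brown and Moran~\cite{brownm}. Duality would predict that $\fsal(G)$ is operator amenable only for compact $G$. This prediction fails for some groups, but holds for connected ones.

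\begin{theorem}\label{theo:spronk}
\ \begin{itemize}
\item[(i)] {\rm (Runde and Spronk~\cite{rundes})} For the non-compact group $G_p=\mathbb{Q}_p\rtimes\mathbb{Z}_p^\times$, the algebra $\fsal(G_p)$ is operator amenable.
\item[(ii)] {\rm (Spronk~\cite{spronk})} If $\fsal(G)$ is operator amenable, then the Eberlein compactification of $G$ has finitely many central idempotents. If $G$ is also connected, then it is compact.
\end{itemize}
\end{theorem}

Both $\meas(G)$ and $\fsal(G)$ are instances of the measure algebra $\meas(\QG)$ of a locally compact quantum group, so one would like a single theorem behind these results. The known proofs do not suggest one. The proof in \cite{dgh} builds thin compact sets inside $G$, while that in \cite{spronk} uses the structure of totally minimal connected groups and convolution powers of orbital measures. Neither tool exists for a quantum group. Moreover, Theorem~\ref{theo:spronk}~(i) rules out the obvious guess that $\QG$ must be discrete. Our main result finds a form of discreteness which does survive:
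\[
\begin{gathered}
\textit{if $\meas(\QG)$ is operator amenable, then $\bl^\infty(\QH)$ is a direct sum}\\
\textit{of type \textup{I} factors for every closed quantum subgroup $\QH$ of $\QG$.}
\end{gathered}\tag{$\star$}
\]
No assumption of unimodularity, traciality or separability is needed. If a single one of the factors is finite dimensional, then $\QH$ is discrete. Thus $(\star)$ gives a short proof of the amenability assertion of Theorem~\ref{theo:dgh}, and our methods give both assertions of Theorem~\ref{theo:spronk}~(ii). It also settles the problem for compact quantum groups. The only earlier obstructions we know for these come from the ideal $\bl^1(\QG)$, and they do not apply to co-amenable quantum groups of Kac type; see \cite{clr,ruan1}.

\subsection{Structure of this paper}
Section~\ref{sec:chains} shows that operator amenability bounds the length of certain chains of left ideals (Theorem~\ref{theo:chain}). Section~\ref{sec:atomic} builds arbitrarily long chains from any non-atomic part of $\bl^\infty(\QH)$. This proves the main result, Theorem~\ref{theo:main}. In Section~\ref{sec:weak} we turn to operator weak amenability of $\fsal(G)$, a question raised at the end of \cite{spronk}, and obtain a partial result for discrete groups (Theorem~\ref{theo:weak}). Remarks~\ref{rem:sharp} and \ref{rem:open} say what we have not proved.

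\subsection{Background and notation}
We follow \cite{effrosr} for operator spaces. A completely contractive Banach algebra $\fB$, with product map $m$, is {\it operator amenable} if there is a bounded net $(d_\alpha)$ in the operator projective tensor product $\fB\pt\fB$ with
\[
a\cdot d_\alpha-d_\alpha\cdot a\to0\quad\text{and}\quad m(d_\alpha)a\to a\qquad(a\in\fB).
\]
Here $a\cdot(b\otimes c)=ab\otimes c$ and $(b\otimes c)\cdot a=b\otimes ca$. The infimum of the bounds of such {\it approximate diagonals} is $\am(\fB)$.

Locally compact quantum groups are those of Kustermans and Vaes~\cite{kv}. We write $\Delta$ for the comultiplication of $\bl^\infty(\QG)$ and $\bl^1(\QG)$ for its predual. The left Haar weight $\varphi$ is normal, faithful and semifinite, and
\[
\varphi\bigl((\omega\otimes\id)\Delta(x)\bigr)=\varphi(x)
\]
for every normal state $\omega$ and every positive $x$ of finite weight. The multiplicative unitary $W$ satisfies $\Delta(x)=W^*(1\otimes x)W$. Its slices $(\id\otimes\omega)W$ are dense in $\cz(\QG)$, and its slices $(\omega\otimes\id)W$ are dense in $\cz(\what{\QG})$. One calls $\QG$ {\it compact} if $\cz(\QG)$ is unital, and {\it discrete} if $\what{\QG}$ is compact.

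The {\it measure algebra} $\meas(\QG)$ is the dual of the universal C*-algebra $\cz^u(\QG)$. For a group $G$ it is $\meas(G)$. For the dual $\what{G}$ it is $\fsal(G)$, and $\bl^\infty(\what{G})=\vn(G)$. If $\QG$ is discrete, then $\meas(\QG)=\bl^1(\QG)$. We shall use the following standard facts.

\begin{itemize}
\item[(a)] (\cite{kustermans}) The von Neumann algebra $\fM=\meas(\QG)^*$ has a normal coassociative $*$-homomorphism $\Gamma:\fM\to\fM\vt\fM$, and the product of $\meas(\QG)$ is $\mu*\nu=(\mu\otimes\nu)\Gamma$. The counit $\varepsilon$ is a state and is the identity for this product. The space $\bl^1(\QG)$ is a two-sided ideal, cut out of $\meas(\QG)$ by a central projection of $\fM$. The dual of $\meas(\QG)\pt\meas(\QG)$ is $\fM\vt\fM$.

\item[(b)] (\cite{kustermans}) There is a unitary $\WW$ in $\fM\vt\bl^\infty(\what{\QG})$ whose slices $(\id\otimes\omega)\WW$ are dense in $\cz^u(\QG)$, with
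\[
(\Gamma\otimes\id)\WW=\WW_{13}\WW_{23},\qquad(\id\otimes\what{\Delta})\WW=\WW_{13}\WW_{12}.
\]
Any unitary $U$ in $\fB(\mathcal{K})\vt\bl^\infty(\what{\QG})$ which satisfies the second identity equals $(\pi\otimes\id)\WW$ for a representation $\pi$ of $\cz^u(\QG)$ on $\mathcal{K}$.

\item[(c)] (\cite{bedost,hunr}) If $\bl^1(\QG)$ has a bounded right approximate identity, then $\QG$ is {\it co-amenable}: $\cz^u(\QG)=\cz(\QG)$, and $\bl^1(\QG)$ has a two-sided approximate identity consisting of states. The dual $\what{G}$ of a group is co-amenable exactly when $G$ is amenable.

\item[(d)] (\cite{dkss}) A {\it closed quantum subgroup} $\QH$ of $\QG$, in the sense of Vaes, is given by a normal unital embedding $\gamma:\bl^\infty(\what{\QH})\to\bl^\infty(\what{\QG})$ which intertwines comultiplications. There is then a surjective $*$-homomorphism $\rho:\cz^u(\QG)\to\cz^u(\QH)$, intertwining comultiplications, with $(\rho\otimes\id)\WW=(\id\otimes\gamma)\WW^{\QH}$. Examples are $\QG$ itself, closed subgroups of a group $G$, and $\what{G/N}$ inside $\what{G}$ for a closed normal subgroup $N$.

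\item[(e)] (\cite[3.6.11]{pedersen}) The norm closed hereditary cones of positive normal functionals on a von Neumann algebra are the sets $\{\mu\geq0:\mu(q)=0\}$, for projections $q$.
\end{itemize}

A von Neumann algebra is {\it atomic} if it is a direct sum of type I factors, and {\it diffuse} if it has no minimal projections. One which is not atomic has a non-zero diffuse direct summand.

\section{Chains of left ideals}\label{sec:chains}

A {\it left face} of $\meas(\QG)$ is a norm closed hereditary cone $F\subseteq\meas(\QG)_+$ such that $\meas(\QG)_+*F\subseteq F$.

Let $q$ be the projection attached to $F$ by (e), and let $\fM$ act faithfully and normally on a Hilbert space. If $q\eta=0$, then $(\omega_\xi*\omega_\eta)(q)=0$ for every vector $\xi$, that is, $\Gamma(q)(\xi\otimes\eta)=0$. Hence
\begin{equation}\label{eq:decr}
\Gamma(q)=\Gamma(q)(1\otimes q).
\end{equation}
Conversely, any projection satisfying \eqref{eq:decr} defines a left face. It follows from \eqref{eq:decr} that
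\[
J_q=\{\mu\in\meas(\QG):\mu(xq)=0\text{ for all }x\text{ in }\fM\}
\]
is a closed left ideal, and it contains $F$. The map $P_q\mu=\mu(\,\cdot\,(1-q))$ is a completely contractive projection onto $J_q$.

The next estimate is in the spirit of the lower bounds for amenability constants of semilattice algebras \cite{duncann,ghs}, on which the finiteness theorem of \cite{spronk} rests. Here we need no splitting of the algebra, and the projections need not be central.

\begin{theorem}\label{theo:chain}
If $\meas(\QG)$ is operator amenable and $F_1\subsetneq F_2\subsetneq\dots\subsetneq F_{n+1}$ are left faces, then $n\leq\am(\meas(\QG))^2$.
\end{theorem}

\begin{proof}
Let $q_1>q_2>\dots>q_{n+1}$ be the corresponding projections. For $k\leq n$ put $r_k=q_k-q_{k+1}$, and choose a state $\mu_k$ with $\mu_k(r_k)=1$. Let $(d_\alpha)$ be an approximate diagonal bounded by $C$.

Since $\mu_k$ lies in the left ideal $J_{q_{k+1}}$, the functional $d_\alpha\cdot\mu_k$ vanishes on $(\fM\vt\fM)(1\otimes q_{k+1})$. With \eqref{eq:decr} this gives
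\begin{align*}
\langle m(d_\alpha)*\mu_k,q_k\rangle&=\langle d_\alpha\cdot\mu_k,\Gamma(q_k)(1\otimes q_k)\rangle\\
&=\langle d_\alpha\cdot\mu_k,\Gamma(q_k)(1\otimes r_k)\rangle.
\end{align*}
The left side tends to $\mu_k(q_k)=1$. On the right we may replace $d_\alpha\cdot\mu_k$ by $\mu_k\cdot d_\alpha$ without changing the limit. Now $\mu_k$ acts on the first leg only, so
\[
\langle\mu_k\cdot d_\alpha,\Gamma(q_k)(1\otimes r_k)\rangle=\langle d_\alpha,Y_k(1\otimes r_k)\rangle,
\]
where $Y_k=(\mu_k\otimes\id\otimes\id)(\Gamma\otimes\id)\Gamma(q_k)$ is a contraction. Thus $Z=\sum_{k=1}^nY_k(1\otimes r_k)$ satisfies $\langle d_\alpha,Z\rangle\to n$. The $r_k$ are mutually orthogonal, so
\[
ZZ^*=\sum_{k=1}^nY_k(1\otimes r_k)Y_k^*\leq n1.
\]
Therefore $n\leq C\sqrt{n}$.
\end{proof}

\begin{remark}
The central projections satisfying \eqref{eq:decr} form a distributive lattice, and a distributive lattice of finite length is finite. So there are finitely many of them if $\meas(\QG)$ is operator amenable. A central idempotent $p$ of the Eberlein compactification of $G$ is a central projection in $\wstar(G)=\fsal(G)^*$ with $\Gamma(p)=p\otimes p$. We thus recover the first assertion of Theorem~\ref{theo:spronk}~(ii).
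\end{remark}

We wish to pass this bound to a closed quantum subgroup $\QH$. With $\rho$ as in (d), let $z$ be the central projection for which $(1-z)\fM$ is the weak* closure of $\ker\rho$. Using $\rho^*$, we identify $\meas(\QH)$ with the subalgebra of functionals supported on $z$. We let
\[
E:\meas(\QG)\to\meas(\QH),\qquad E\nu=\nu(z\,\cdot\,).
\]
For groups this is the restriction of a measure to a closed subgroup.

\begin{lemma}\label{lem:bimodule}
For $\mu$ in $\meas(\QH)$ and $\nu$ in $\meas(\QG)$ we have $E(\nu*\mu)=E\nu*\mu$ and $E(\mu*\nu)=\mu*E\nu$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:grouplike}
\Gamma(z)(1\otimes z)=z\otimes z=\Gamma(z)(z\otimes1).
\end{equation}
As $\meas(\QH)$ is a subalgebra, we have $z\otimes z\leq\Gamma(z)$. Put $\fN=\gamma(\bl^\infty(\what{\QH}))$ and
\[
\fI=\{x\in\fM:(x\otimes1)\WW\in\fM\vt\fN\}.
\]
This is a weak* closed left ideal. If $x\in\fI$, then applying $\id\otimes\what{\Delta}$ shows that $(x\otimes1\otimes1)\WW_{13}\WW_{12}\in\fM\vt\fN\vt\fN$. Slicing the third leg, we see that $xa\in\fI$ for each slice $a$ of $\WW$. So $\fI$ is a two-sided ideal, say $\fI=z'\fM$ with $z'$ a central projection.

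By (d) we have $z\leq z'$. On the other hand, (b) applied to $\QH$ gives a representation $\pi$ with
\[
(z'\otimes1)\WW=(\pi\otimes\gamma)\WW^{\QH}=(\pi\rho\otimes\id)\WW.
\]
Hence $z'a=\pi(\rho(a))$ for $a$ in $\cz^u(\QG)$, and so $z'\leq z$. We conclude that $\fI=z\fM$. The mirror image of this argument shows that $z\fM$ is also the set of $x$ with $\WW(x\otimes1)\in\fM\vt\fN$.

Now $(\Gamma(z)\otimes1)\WW_{13}\WW_{23}=(\Gamma\otimes\id)((z\otimes1)\WW)$ belongs to $\fM\vt\fM\vt\fN$, as does $\WW_{23}^*(1\otimes z\otimes1)$. Their product is $(X\otimes1)\WW_{13}$, where $X=\Gamma(z)(1\otimes z)$. So every slice $(\id\otimes\mu)(X)$ lies in $\fI=z\fM$. This means that $X=(z\otimes1)X=z\otimes z$, which is the first equality in \eqref{eq:grouplike}. For the second, multiply $\WW_{13}\WW_{23}(\Gamma(z)\otimes1)$ on the left by $(z\otimes1\otimes1)\WW_{13}^*$, and slice the first leg.
\end{proof}

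\begin{lemma}\label{lem:heredity}
Let $\meas(\QG)$ be operator amenable and $\QH$ be a closed quantum subgroup. Then
\begin{itemize}
\item[(i)] the chains of left faces of $\meas(\QH)$ have bounded length; and
\item[(ii)] $\QH$ is co-amenable.
\end{itemize}
\end{lemma}

\begin{proof}
For a left face $F$ of $\meas(\QH)$ let
\[
\wtil{F}=\{\mu\in\meas(\QG)_+:E(\nu*\mu)\in F\text{ for all }\nu\text{ in }\meas(\QG)_+\}.
\]
This is a left face of $\meas(\QG)$. Lemma~\ref{lem:bimodule} shows that $F\subseteq\wtil{F}$, and the choice $\nu=\varepsilon$ shows that $E(\wtil{F})\subseteq F$. So $F\mapsto\wtil{F}$ preserves strict inclusions, and (i) follows from Theorem~\ref{theo:chain}.

For (ii) we use the standard construction of an approximate identity in a complemented ideal; compare \cite{curtisl}. Take $F=\bl^1(\QH)_+$, and let $q$ be the projection attached to $\wtil{F}$. Let $z_0\leq z$ be the central projection which cuts out $\bl^1(\QH)$. Every element of $\wtil{F}$ vanishes on $z-z_0$, so $z-z_0\leq q$. Therefore
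\[
\bl^1(\QH)\subseteq J_q\quad\text{and}\quad E(J_q)\subseteq\bl^1(\QH).
\]
Given an approximate diagonal $(d_\alpha)$, the elements $e_\alpha=m((\id\otimes P_q)d_\alpha)$ form a bounded net in $J_q$. For $f$ in $\bl^1(\QH)$ we have
\[
f*e_\alpha=m\bigl((\id\otimes P_q)(f\cdot d_\alpha)\bigr),\qquad m(d_\alpha)*f=m\bigl((\id\otimes P_q)(d_\alpha\cdot f)\bigr),
\]
so $f*e_\alpha\to f$. By Lemma~\ref{lem:bimodule}, $f*Ee_\alpha=E(f*e_\alpha)\to f$. Thus $(Ee_\alpha)$ is a bounded right approximate identity in $\bl^1(\QH)$, and (c) applies.
\end{proof}

\section{Atomicity}\label{sec:atomic}

In the next three lemmas $\QH$ is a co-amenable locally compact quantum group with left Haar weight $\varphi$. For $\omega$ in $\bl^1(\QH)_+$ and $c>0$ define
\[
\beta(\omega,c)=\sup\{\omega(x):x\in\bl^\infty(\QH),\ 0\leq x\leq1,\ \varphi(x)\leq c\}.
\]
For a group, this measures how much mass $\omega$ can place on a set of Haar measure $c$. It is increasing in both variables. In the first variable it is sublinear and $1$-Lipschitz.

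\begin{lemma}\label{lem:beta}
Let $\omega\in\bl^1(\QH)_+$. Then
\begin{itemize}
\item[(i)] $\beta(\omega,c)\to0$ as $c\to0$; and
\item[(ii)] $\beta(\nu*\omega,c)\leq\beta(\omega,c)$ for every state $\nu$ in $\meas(\QH)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $0\leq x_n\leq1$ and $\varphi(x_n)\to0$. As $\varphi$ is weak* lower semicontinuous and faithful, $0$ is the only weak* cluster point of $(x_n)$. Hence $\omega(x_n)\to0$, which gives (i).

If $\nu$ is normal, then $x\mapsto(\nu\otimes\id)\Delta(x)$ preserves the set over which the supremum is taken, by left invariance. This gives (ii) for normal states. In general, let $(e_\iota)$ be an approximate identity of states in $\bl^1(\QH)$. Then each $\nu*e_\iota$ is a normal state, and $\nu*e_\iota*\omega\to\nu*\omega$ in norm.
\end{proof}

Although each normal state is spread out in the sense of (i), in a diffuse algebra it can be imitated by very concentrated ones.

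\begin{lemma}\label{lem:small}
Let $N$ be a diffuse direct summand of $\bl^\infty(\QH)$, let $\omega$ be a normal state of $N$, and let $c>0$. Then every $\sigma(N_*,N)$-neighbourhood of $\omega$ contains a normal state $\omega'$ of $N$ with $\beta(\omega',c)\geq1/2$.
\end{lemma}

\begin{proof}
Let self-adjoint elements $a_1,\dots,a_l$ of $N$ determine the neighbourhood. Call a normal state of $N$ {\it small} if it is supported on a projection of weight at most $c/(l+1)$.

Let $a$ be a real linear combination of the $a_i$, and let $t<\omega(a)$. We claim that some small state $\psi$ has $\psi(a)\geq t$. By semifiniteness there are positive contractions $x_\iota$ in $N$, of finite weight, which tend strongly to $1_N$. Their spectral projections $e_\iota$ for $[1/2,1]$ satisfy $e_\iota\leq2x_\iota$ and $1_N-e_\iota\leq2(1_N-x_\iota)$. So they too have finite weight and tend strongly to $1_N$. We may therefore choose a projection $e$ of finite weight with $\omega(eae-te)>0$. Let $e'\leq e$ be the support of the positive part of $eae-te$, which is non-zero. Since $N$ is diffuse, $e'$ splits into arbitrarily many non-zero projections, and one of them has weight at most $c/(l+1)$. Any normal state supported on that one proves the claim.

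By the separation theorem, $(\omega(a_i))_{i=1}^l$ lies in the closed convex hull of the points $(\psi(a_i))_{i=1}^l$ of $\mathbb{R}^l$, with $\psi$ small. By Carath\'eodory's theorem, our neighbourhood contains a convex combination $\omega'$ of $l+1$ small states. Let $p_0,\dots,p_l$ be the projections witnessing their smallness, and put
\[
y=p_0+\dots+p_l,\qquad x=y(1+y)^{-1}.
\]
Then $0\leq x\leq1$ and $\varphi(x)\leq\varphi(y)\leq c$. The function $s\mapsto s/(1+s)$ is operator monotone, so $x\geq p_i/2$ for each $i$. Hence $\omega'(x)\geq1/2$.
\end{proof}

The last ingredient is a form of the Granirer-Leinert theorem, which was extended to quantum groups by Runde and Viselter~\cite{rundev}. We include a proof of the case we need.

\begin{lemma}\label{lem:cont}
Let $f$ be a state in $\bl^1(\QH)$. On the state space of $\cz(\QH)$, the map $\mu\mapsto\mu*f$ is continuous from the weak* topology to the norm topology.
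\end{lemma}

\begin{proof}
Write $f=\omega_\theta$ for a unit vector $\theta$ in $\bl^2(\QH)$. Given a state $\mu$ with cyclic representation $(\pi,\xi)$, let $U=(\pi\otimes\id)W$. The formula
\[
\wtil{\mu}(x)=\langle(1\otimes x)U(\xi\otimes\theta),U(\xi\otimes\theta)\rangle
\]
defines a normal state on $\fB(\bl^2(\QH))$. It agrees with $\mu*f$ on $\cz(\QH)$, hence on $\bl^\infty(\QH)$. Its value at the rank one operator $\langle\,\cdot\,,\zeta'\rangle\zeta$ is $\mu(a_\zeta^*a_{\zeta'})$, where $a_\zeta=(\id\otimes\omega_{\theta,\zeta})W\in\cz(\QH)$.

So if states $\mu_\iota$ converge weak* to a state $\mu$, then $\wtil{\mu}_\iota\to\wtil{\mu}$ on finite rank operators. Given $\delta>0$, take a finite rank projection $p$ with $\wtil{\mu}(p)>1-\delta$. Eventually both $\wtil{\mu}_\iota$ and $\wtil{\mu}$ are within $2\sqrt{\delta}$ of their compressions by $p$, and these compressions converge in norm. Thus $\|\wtil{\mu}_\iota-\wtil{\mu}\|\to0$.
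\end{proof}

We are ready for the main result. The idea of obtaining singular positive definite functions from the non-atomic part of $\vn(G)$ goes back to Fig\`a-Talamanca~\cite{figa} and to Baggett and Taylor~\cite{baggettt}. We shall produce many singular functionals at once, with different degrees of singularity.

\begin{theorem}\label{theo:main}
Let $\QG$ be a locally compact quantum group for which $\meas(\QG)$ is operator amenable, and let $\QH$ be a closed quantum subgroup of $\QG$. Then $\QH$ is co-amenable and $\bl^\infty(\QH)$ is atomic. Moreover, either $\QH$ is discrete, or $\bl^\infty(\QH)$ is a direct sum of infinite type {\rm I} factors.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:heredity} shows that $\QH$ is co-amenable. Suppose that $\bl^\infty(\QH)$ has a non-zero diffuse summand $N$, and let $n$ be any positive integer. We shall find a strictly increasing chain of $n+1$ left faces of $\meas(\QH)$, which contradicts the same lemma.

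Fix normal states $\omega_0^1,\dots,\omega_0^n$ of $N$. For $j=1,2,\dots$ we choose normal states $\omega_j^1,\dots,\omega_j^n$ of $N$, numbers $c_j^1\geq\dots\geq c_j^{n+1}>0$, and a state $f_j$ in $\bl^1(\QH)$, so that for $k=1,\dots,n$ we have
\begin{gather}
\|(\omega_j^k-\omega_{j-1}^k)*f_i\|<2^{-j}\quad\text{for }1\leq i<j,\label{eq:one}\\
\beta(\omega_j^k,c_j^k)\geq1/2,\qquad\beta(\omega_j^k,c_j^{k+1})<2^{-j},\label{eq:two}\\
\|\omega_j^k*f_j-\omega_j^k\|<2^{-j}.\label{eq:three}
\end{gather}
At stage $j$ the choices are made in the following order. Put $c_j^1=1$. Once $c_j^k$ is known, Lemmas~\ref{lem:small} and \ref{lem:cont} provide $\omega_j^k$ satisfying \eqref{eq:one} and the first part of \eqref{eq:two}. Lemma~\ref{lem:beta}~(i) then provides $c_j^{k+1}$. When this has been done for all $k$, take $f_j$ from an approximate identity of states so that \eqref{eq:three} holds.

Let $\mu^k\in\meas(\QH)_+$ be a weak* cluster point of $(\omega_j^k)_j$. Right multiplication by $f_i$ is weak* continuous, since $(\id\otimes f_i)\Delta$ maps $\cz(\QH)$ into itself. By \eqref{eq:one} the sequence $(\omega_j^k*f_i)_j$ converges in norm, so its limit is $\mu^k*f_i$. Together with \eqref{eq:three}, this gives
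\begin{equation}\label{eq:limit}
\|\mu^k*f_i-\omega_i^k\|\leq2^{-i}+\sum_{j>i}2^{-j}=2^{1-i}.
\end{equation}

For $k=1,\dots,n+1$ define
\[
F_k=\Bigl\{\mu\in\meas(\QH)_+:\lim_{j\to\infty}\beta(\mu*f_j,c_j^k)=0\Bigr\}.
\]
The elementary properties of $\beta$ show that $F_k$ is a norm closed hereditary cone, and that $F_k\subseteq F_{k+1}$. By Lemma~\ref{lem:beta}~(ii) it is a left face. By \eqref{eq:two} and \eqref{eq:limit},
\[
\beta(\mu^k*f_j,c_j^{k+1})\leq3\cdot2^{-j}\quad\text{and}\quad\beta(\mu^k*f_j,c_j^k)\geq1/2-2^{1-j}.
\]
Hence $\mu^k\in F_{k+1}\setminus F_k$, and we have the required chain. So $\bl^\infty(\QH)$ is atomic.

Finally, suppose that $\bl^\infty(\QH)$ has a matrix algebra as a direct summand, with unit $p$. Then $(p\otimes1)W$ is a finite unitary matrix whose entries $w_{ij}$ are slices $(\omega\otimes\id)W$. So $1=\sum_iw_{i1}^*w_{i1}$ belongs to $\cz(\what{\QH})$, and $\QH$ is discrete.
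\end{proof}

For a large class of quantum groups, the theorem says that discreteness is necessary after all.

\begin{corollary}\label{cor:trace}
Suppose that $\bl^\infty(\QG)$ has a normal tracial state, not necessarily faithful. Then $\meas(\QG)$ is operator amenable if and only if $\QG$ is discrete and $\bl^1(\QG)$ is operator amenable. If $\QG$ is a Kac algebra, this happens exactly when $\QG$ is discrete and amenable.
\end{corollary}

\begin{proof}
A direct sum of infinite type I factors has no normal tracial state, so Theorem~\ref{theo:main} gives the first assertion. Ruan~\cite{ruan1} proved that a discrete Kac algebra $\QG$ is amenable if and only if $\bl^1(\QG)$ is operator amenable.
\end{proof}

Taking $\QG=G$, we obtain the first assertion of Theorem~\ref{theo:dgh}. The corollary also applies to $\QG=\what{G}$ when $G$ has a compact conjugation invariant neighbourhood $V$ of the identity, since the normalized indicator function of $V$ is a trace vector for $\vn(G)$.

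\begin{corollary}\label{cor:compact}
The measure algebra of a compact quantum group $\QG$ is operator amenable if and only if $\QG$ is finite.
\end{corollary}

\begin{proof}
Suppose that $\meas(\QG)$ is operator amenable. The ideal $\bl^1(\QG)$ has a bounded approximate identity, so it too is operator amenable. Caspers, Lee and Ricard~\cite{clr} showed that this forces the Haar state to be a trace. By Corollary~\ref{cor:trace}, $\QG$ is discrete as well as compact, and hence is finite. Conversely, the measure algebra of a finite quantum group is finite dimensional and semisimple, so it has a diagonal.
\end{proof}

The main theorem of \cite{spronk} follows from the case of subgroups.

\begin{corollary}
If $G$ is connected and $\fsal(G)$ is operator amenable, then $G$ is compact.
\end{corollary}

\begin{proof}
By Theorem~\ref{theo:main}, $G$ is amenable and $\vn(Q)$ is atomic for every quotient $Q$ of $G$. If $G$ is not compact, then it has a non-compact Lie quotient; let $Q$ be one of least dimension. Being amenable and non-compact, $Q$ is not semisimple. So it has a non-trivial closed connected abelian normal subgroup $V$, and $Q/V$ is compact by minimality. The maximal torus $T$ of $V$ is normal in $Q$, and $Q/T$ is not compact. So $T$ is trivial and $V$ is a vector group.

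Now $Q$ acts on $\what{V}$ through a compact group, and thus preserves a Euclidean norm. The radial functions in $\bl^\infty(\what{V})\cong\vn(V)$ form a diffuse von Neumann subalgebra of the centre of $\vn(Q)$. This is impossible when $\vn(Q)$ is atomic.
\end{proof}

\begin{remark}\label{rem:sharp}
\ \begin{itemize}
\item[(i)] The same results hold for the reduced measure algebra $\cz(\QG)^*$. If it is operator amenable, then its completely complemented ideal $\bl^1(\QG)$ has a bounded approximate identity, and so $\cz(\QG)^*=\meas(\QG)$ by (c).
\item[(ii)] The second alternative in Theorem~\ref{theo:main} does occur, for $\QG=\what{G_p}$. It also occurs for $\QG=\Lambda\times\what{G_p}$ with $\Lambda$ a discrete amenable group, since then $\meas(\QG)=\ell^1(\Lambda)\pt\fsal(G_p)$. If $\Lambda$ is non-abelian, this $\QG$ is neither a group nor a group dual.
\item[(iii)] Under the second alternative our conditions are only shown to be necessary. We have not determined which such quantum groups have operator amenable measure algebras.
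\end{itemize}
\end{remark}

\section{Operator weak amenability}\label{sec:weak}

A commutative completely contractive Banach algebra $\fB$ is {\it operator weakly amenable} if every completely bounded derivation $\fB\to\fB^*$ is zero. In view of Theorem~\ref{theo:dgh}, one would like to weaken the hypothesis of Corollary~\ref{cor:compact} to this property when $\QG$ is the dual of a discrete group $G$.

If $G$ has an infinite abelian subgroup $H$, this is easy: restriction maps $\fsal(G)$ onto $\fsal(H)\cong\meas(\what{H})$, which has a non-zero bounded point derivation by \cite{brownm}. We show that it is enough to find $H$ in an ultrapower of $G$. The result applies to every group of infinite exponent, including torsion groups all of whose proper subgroups are finite.

\begin{theorem}\label{theo:weak}
Let $G$ be a discrete group whose abelian subgroups do not have bounded order. Then $\fsal(G)$ is not operator weakly amenable.
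\end{theorem}

\begin{proof}
For any discrete group $L$, we regard $\fsal(L)\pt\fsal(L)$ isometrically as a subalgebra of $\fsal(L\times L)$. Write $\nabla a=a\otimes1-1\otimes a$, and let $Z(L)$ be the closed span of the elements $(1\otimes c)\nabla a\nabla b$. Let $K_n(L)$ be the set of states $u$ in $\fsal(L)$ for which
\[
\Bigl\|\nabla u-\sum_{i=1}^n(1\otimes c_i)\nabla a_i\nabla b_i\Bigr\|\leq\frac14
\]
for some $a_i,b_i,c_i$ of norm at most $n$. Balls in Fourier-Stieltjes algebras of discrete groups are pointwise compact, so $K_n(L)$ is pointwise closed. Let $S(L)$ be the state space of $\mathrm{C}^*_r(L)$. It is the pointwise closure of the convex hull $S_0(L)$ of the states given by finitely supported unit vectors in $\ell^2(L)$.

Suppose that $\fsal(G)$ is operator weakly amenable. If a functional $y$ annihilates $Z(G)$, then $\langle Du,v\rangle=\langle y,(1\otimes v)\nabla u\rangle$ defines a completely bounded derivation, because
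\[
\nabla(ab)=(1\otimes a)\nabla b+(1\otimes b)\nabla a+\nabla a\nabla b.
\]
So $D=0$, and by the Hahn-Banach theorem $\nabla u\in Z(G)$ for every $u$. Thus the sets $K_n(G)$ cover $S(G)$. By Baire's theorem, one of them contains a non-empty relatively open subset $O$ of $S(G)$. We fix this $n$.

Let $\fU$ be a free ultrafilter on $\mathbb{N}$, and let $L\supseteq G$ be the ultrapower of $G$ along $\fU$. By hypothesis $L$ has an infinite abelian subgroup $H$. We claim that
\begin{equation}\label{eq:transfer}
\omega\in S(L)\text{ and }\omega|_G\in O\quad\Longrightarrow\quad\omega\in K_n(L).
\end{equation}
As $O$ is open and $K_n(L)$ is closed, we may suppose that $\omega\in S_0(L)$. Choosing representing sequences for the finitely many points which support its vectors, we obtain $u_j$ in $S_0(G)$ with $\omega(g)=\lim_\fU u_j(g_j)$ for all $g=(g_j)$ in $L$. Then $u_j\in O\subseteq K_n(G)$ for $\fU$-almost all $j$. For a bounded sequence $(a_j)$ in $\fsal(G)$, the function $g\mapsto\lim_\fU a_j(g_j)$ is a coefficient of an ultraproduct representation. So it lies in $\fsal(L)$, with norm at most $\sup_j\|a_j\|$. The same holds on $G\times G$. Taking such limits of the elements which witness that $u_j\in K_n(G)$ proves \eqref{eq:transfer}.

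Let $\fY$ be the annihilator of $Z(L)$ in $\wstar(L)\vt\wstar(L)$. The space $Z(L)$ is invariant under left and right diagonal translations. Hence $\fY$ is a weak* closed bimodule over $\Gamma(\wstar(L))$, and the adjoint of $\nabla$ satisfies
\[
\nabla^*(\Gamma(a)y\Gamma(b))=a\nabla^*(y)b.
\]
By \cite{brownm} there is a point derivation $\delta$ of norm one on $\fsal(H)$, at some character $\chi$. We view both as elements of the abelian subalgebra $\wstar(H)$ of $\wstar(L)$. Then $\delta\otimes\chi\in\fY$ and $\nabla^*(\delta\otimes\chi)=\delta$. Let $q\neq0$ be the spectral projection of $|\delta|$ for $[1/2,1]$. Since $q=a\delta$ with $\|a\|\leq2$, there is $y$ in $\fY$ with $\|y\|\leq2$ and $\nabla^*(y)=q$.

Let $z$ be the central support of $q$ in $\wstar(L)$. Write $z=\sum_iv_i^*v_i$ for partial isometries $v_i$ with $v_iv_i^*\leq q$. The terms of $y'=\sum_i\Gamma(v_i)^*y\Gamma(v_i)$ lie in mutually orthogonal corners, so
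\[
y'\in\fY,\qquad\|y'\|\leq2,\qquad\nabla^*(y')=z.
\]

For $\sigma$ in $\what{H}$ we have $|\chi(\sigma)|=1$, and the sequence $\delta(\sigma^k)=k\chi(\sigma)^{k-1}\delta(\sigma)$ is bounded. So $\delta(\sigma)=0$, whence $\delta(\sigma u)=\chi(\sigma)\delta(u)$ for $u$ in $\fsal(H)$. It follows that $|\delta|$ and $q$ are fixed by the dual action of $\what{H}$. The representation $\pi_0$ of $H$ cut out by $q$ is therefore faithful on $\mathrm{C}^*(H)=\mathrm{C}(\what{H})$. Hence $\pi=\mathrm{Ind}_H^L\pi_0$ is weakly equivalent to the regular representation of $L$, and its normal states are dense in $S(L)$. Also $\pi(z)=1$, since $\pi(q)$ fixes the space of $\pi_0$, which is cyclic for $\pi$.

Restriction maps $S(L)$ onto $S(G)$, so some normal state $\omega$ of $\pi$ has $\omega|_G\in O$. By \eqref{eq:transfer},
\[
1=\omega(z)=\langle y',\nabla\omega\rangle\leq\|y'\|/4\leq1/2,
\]
which is absurd.
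\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{theo:weak} falls short of a full dual to the second assertion of Theorem~\ref{theo:dgh}. It does not treat infinite groups whose abelian subgroups have bounded order, such as Tarski monsters of prime exponent. Nor do we know whether the derivations it provides can be taken to be point derivations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{baggettt} L. Baggett and K. Taylor, A sufficient condition for the complete reducibility of the regular representation, {\it J. Funct. Anal.} 34 (1979), 250--265.

\bibitem{bedost} E. B\'edos and L. Tuset, Amenability and co-amenability for locally compact quantum groups, {\it Internat. J. Math.} 14 (2003), 865--884.

\bibitem{brownm} G. Brown and W. Moran, Point derivations on $M(G)$, {\it Bull. London Math. Soc.} 8 (1976), 57--64.

\bibitem{clr} M. Caspers, H. H. Lee and \'E. Ricard, Operator biflatness of the $L^1$-algebras of compact quantum groups, {\it J. Reine Angew. Math.} 700 (2015), 235--244.

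\bibitem{curtisl} P. C. Curtis and R. J. Loy, The structure of amenable Banach algebras, {\it J. London Math. Soc.} (2) 40 (1989), 89--104.

\bibitem{dgh} H. G. Dales, F. Ghahramani and A. Ya. Helemski\u{\i}, The amenability of measure algebras, {\it J. London Math. Soc.} (2) 66 (2002), 213--226.

\bibitem{dkss} M. Daws, P. Kasprzak, A. Skalski and P. M. So{\l}tan, Closed quantum subgroups of locally compact quantum groups, {\it Adv. Math.} 231 (2012), 3473--3501.

\bibitem{duncann} J. Duncan and I. Namioka, Amenability of inverse semigroups and their semigroup algebras, {\it Proc. Roy. Soc. Edinburgh Sect. A} 80 (1978), 309--321.

\bibitem{effrosr} E. G. Effros and Z.-J. Ruan, {\it Operator Spaces}, Oxford University Press, 2000.

\bibitem{figa} A. Fig\`a-Talamanca, Positive definite functions which vanish at infinity, {\it Pacific J. Math.} 69 (1977), 355--363.

\bibitem{ghs} M. Ghandehari, H. Hatami and N. Spronk, Amenability constants for semilattice algebras, {\it Semigroup Forum} 79 (2009), 279--297.

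\bibitem{hunr} Z. Hu, M. Neufang and Z.-J. Ruan, Multipliers on a new class of Banach algebras, locally compact quantum groups, and topological centres, {\it Proc. London Math. Soc.} (3) 100 (2010), 429--458.

\bibitem{johnson} B. E. Johnson, Cohomology in Banach algebras, {\it Mem. Amer. Math. Soc.} 127 (1972).

\bibitem{kustermans} J. Kustermans, Locally compact quantum groups in the universal setting, {\it Internat. J. Math.} 12 (2001), 289--338.

\bibitem{kv} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, {\it Math. Scand.} 92 (2003), 68--92.

\bibitem{pedersen} G. K. Pedersen, {\it C*-Algebras and their Automorphism Groups}, Academic Press, 1979.

\bibitem{ruan} Z.-J. Ruan, The operator amenability of $A(G)$, {\it Amer. J. Math.} 117 (1995), 1449--1474.

\bibitem{ruan1} Z.-J. Ruan, Amenability of Hopf von Neumann algebras and Kac algebras, {\it J. Funct. Anal.} 139 (1996), 466--499.

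\bibitem{rundes} V. Runde and N. Spronk, Operator amenability of Fourier-Stieltjes algebras, II, {\it Bull. London Math. Soc.} 39 (2007), 194--202.

\bibitem{rundev} V. Runde and A. Viselter, On positive definiteness over locally compact quantum groups, {\it Canad. J. Math.} 68 (2016), 1067--1095.

\bibitem{spronk} N. Spronk, On operator amenability of Fourier-Stieltjes algebras, arXiv:1806.08421.

\end{thebibliography}

\end{document}
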